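\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\vv<#1>{{\left\langle#1\right\rangle}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Inverse trace of Steklov eigenvalues]{A determinant proof of the inverse trace estimates for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the inverse trace estimates of Shi and Yu \cite{SY} for Steklov eigenvalues. Their estimates for surfaces and for general manifolds all follow from one inequality for products of eigenvalues, which we prove by cancelling a determinant.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a compact oriented Riemannian manifold with nonempty boundary and $n\geq2$. It is connected, as is implicit in \cite{SY}. We write $\nu$ for the outward unit normal, $\iota:\p M\to M$ for the inclusion, and $b_p$ for the Betti numbers of $M$. Each $p$-form $\omega$ on $\p M$ has a unique extension $\hat\omega$ with
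\[
\Delta\hat\omega=0,\qquad \iota^*\hat\omega=\omega,\qquad i_\nu\hat\omega=0.
\]
Raulot and Savo \cite{RS} showed that the operator $L^{(p)}\omega=i_\nu d\hat\omega$ is nonnegative and self-adjoint, with discrete spectrum and a kernel of dimension $b_p$. Its eigenvalues
\[
0\leq\sigma_1^{(p)}\leq\sigma_2^{(p)}\leq\cdots
\]
are the Steklov eigenvalues for $p$-forms, and $p=0$ is the classical case. The Laplace eigenvalues of $\p M$ are denoted by $0=\lambda_1\leq\lambda_2\leq\cdots$.

For a simply connected planar domain of perimeter $\ell$, Weinstock \cite{W} proved that $\sigma_2^{(0)}\ell\leq2\pi$. Hersch, Payne and Schiffer \cite{HPS} used conjugate harmonic functions to bound the product of any two eigenvalues of such a domain, as well as sums of reciprocal eigenvalues. Yang and Yu \cite{YY2} carried the product bound over to all dimensions. Shi and Yu \cite[Theorems 1.1 and 1.2]{SY} then extended the bound for sums in the following two theorems. In both, $f$ is any increasing convex function on $(0,\infty)$.

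\begin{thm}\label{thm-surface}
If $n=2$, then for all positive integers $m$ and $k$,
\begin{equation}\label{eqn-surface}
\sum_{i=1}^{2k}f\left(\frac1{\sigma_{m+i}^{(0)}}\right)\geq2\sum_{i=1}^kf\left(\frac1{\lambda_{b_1+2m+2i-2}^{1/2}}\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm-manifold}
For all positive integers $r$, $s$ and $k$,
\begin{equation}\label{eqn-man-1}
\sum_{i=1}^kf\left(\frac1{\sigma_{r+i}^{(0)}}\right)+\sum_{i=1}^kf\left(\frac1{\sigma_{b_{n-2}+s+i-1}^{(n-2)}}\right)\geq2\sum_{i=1}^kf\left(\frac1{\lambda_{b_{n-1}+r+s+i-1}^{1/2}}\right)
\end{equation}
and
\begin{equation}\label{eqn-man-2}
\sum_{i=1}^kf\left(\frac1{\sigma_{r+i}^{(0)}\sigma_{b_{n-2}+s+i-1}^{(n-2)}}\right)\geq\sum_{i=1}^kf\left(\frac1{\lambda_{b_{n-1}+r+s+i-1}}\right).
\end{equation}
\end{thm}

In \cite{SY} the two theorems have separate proofs. Each builds an orthogonal family of harmonic functions and their conjugates by induction, and estimates the diagonal entries of the resulting matrices. The passage from diagonal entries to eigenvalues uses Schur's theorem and, for \eqref{eqn-man-2}, a majorization theorem for Hadamard products. The sequel \cite{SY2} also works with such a family and with diagonal entries. We avoid these steps by proving a stronger statement.

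\begin{thm}\label{thm-product}
For all positive integers $r$, $s$ and $k$,
\begin{equation}\label{eqn-product}
\prod_{i=1}^k\sigma_{r+i}^{(0)}\,\sigma_{b_{n-2}+s+i-1}^{(n-2)}\leq\prod_{i=1}^k\lambda_{b_{n-1}+r+s+i-1}.
\end{equation}
\end{thm}

The case $k=1$ is the theorem of \cite{YY2}. For general $k$, we take three quadratic forms $P,Q,R$ on one space of harmonic functions and apply the min-max principle to each quotient in
\[
\frac{\det Q}{\det P}\cdot\frac{\det R}{\det Q}=\frac{\det R}{\det P}.
\]
Theorem \ref{thm-manifold} then follows by a summation by parts. Theorem \ref{thm-surface} needs no proof of its own. The case $n=2$, $r=s$ of \eqref{eqn-man-1} is regarded in \cite{SY} as weaker than \eqref{eqn-surface}, but for an even number of terms the two are the same inequality. Theorem \ref{thm-product} also answers a question of Hersch, Payne and Schiffer that is recorded as open in \cite{SY2} (see Remark \ref{rem-HPS}).

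For completeness, we include the remaining result of Shi and Yu \cite[Theorem 1.3]{SY}. Here the argument is essentially theirs.

\begin{thm}\label{thm-trace}
Suppose that the parallel exact $1$-forms on $M$ form a space of dimension $m>0$. Then, for $0\leq p\leq m-1$,
\begin{equation}
\sum_{i=1}^{\binom m{p+1}}\sigma_{b_p+i}^{(p)}\leq\binom{m-1}p\frac{\Vol(\p M)}{\Vol(M)}.
\end{equation}
\end{thm}

Several of the ideas we use are borrowed. The use of $*du$ and the counting of linear conditions come from \cite{HPS,YY2}. Lemma \ref{lem-form} is a variant of \cite[Lemma 2.1]{YY} and \cite[Lemma 2.1]{SY2}, and the quotient $R/Q$ already appears in \cite{SY2}. Lemma \ref{lem-Weyl} goes back to Weyl \cite{We}. The determinant step is modelled on Horn's inequality for singular values \cite{Ho}; see \cite{ZTL} for another use of determinants to bound a Steklov product. The pairing of boundary eigenvalues on a surface is used in \cite[Section 4]{Ka}. Our contribution is Theorem \ref{thm-product} and the reduction of the first two theorems to it.

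The paper is arranged as follows. Section 2 lists the standard facts we use and proves two short lemmas. Theorem \ref{thm-product} is proved in Section 3, Theorems \ref{thm-surface} and \ref{thm-manifold} in Section 4, and Theorem \ref{thm-trace} in Section 5.

\section{Preliminaries}
In this section, we prepare the tools for the proofs. All forms are smooth up to the boundary. The subscripts $M$ and $\p M$ indicate $L^2$ norms and inner products, and $\perp$ always refers to $L^2(\p M)$.

First, let $S$ and $T$ be quadratic forms on a $k$-dimensional space, with $T$ positive definite. Identify them with their matrices in any basis, and let $\mu_1(S/T)\leq\cdots\leq\mu_k(S/T)$ be the eigenvalues of $T^{-1}S$. Their product is $\det S/\det T$. The min-max principle says that
\begin{itemize}
\item $\mu_i(S/T)\geq c$ if $S\geq cT$ on a subspace of codimension at most $i-1$;
\item $\mu_i(S/T)\leq c$ if $S\leq cT$ on a subspace of dimension at least $i$.
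\end{itemize}

Next, by the Hodge decomposition \cite[Section 2.4]{S}, every form on $M$ is the sum of an exact form and a form $\omega$ with $\delta\omega=0$ and $i_\nu\omega=0$. For functions this is trivial, so Theorem \ref{thm-surface} will not depend on it. Fix orthonormal eigenforms $\epsilon_1^{(p)},\epsilon_2^{(p)},\dots$ of $L^{(p)}$ for the positive eigenvalues $\sigma_{b_p+1}^{(p)},\sigma_{b_p+2}^{(p)},\dots$.

\begin{lem}\label{lem-form}
Let $\xi$ be an exact and co-closed $(p+1)$-form on $M$ such that $i_\nu\xi\perp\epsilon_1^{(p)},\dots,\epsilon_{j-1}^{(p)}$. Then
\[
\|i_\nu\xi\|_{\p M}^2\geq\sigma_{b_p+j}^{(p)}\|\xi\|_M^2.
\]
\end{lem}
\begin{proof}
Decomposing a primitive of $\xi$, we get $\xi=d\omega$ with $\delta\omega=0$ and $i_\nu\omega=0$. Then $\Delta\omega=\delta\xi=0$, so $i_\nu\xi=L^{(p)}\iota^*\omega$. Put $\tau_t=\sigma_{b_p+t}^{(p)}$ and $c_t=\langle\iota^*\omega,\epsilon_t^{(p)}\rangle_{\p M}$. Thus $i_\nu\xi=\sum_t\tau_tc_t\epsilon_t^{(p)}$, and $c_t=0$ for $t<j$. By Green's formula and $\delta\xi=0$,
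\[
\tau_j\|\xi\|_M^2=\tau_j\vv<\iota^*\omega,i_\nu\xi>_{\p M}=\tau_j\sum_{t\geq j}\tau_tc_t^2\leq\sum_{t\geq j}\tau_t^2c_t^2=\|i_\nu\xi\|_{\p M}^2.\qedhere
\]
\end{proof}

Finally, the following lemma turns products into sums.

\begin{lem}\label{lem-Weyl}
Let $x_1,\dots,x_k>0$ and $y_1\geq\cdots\geq y_k>0$ satisfy $x_1\cdots x_j\geq y_1\cdots y_j$ for all $j\leq k$. Then $\sum_if(x_i)\geq\sum_if(y_i)$ for every increasing convex function $f$ on $(0,\infty)$.
\end{lem}
\begin{proof}
Let $a_i=y_if'_+(y_i)$, where $f'_+$ is the right derivative, and let $a_{k+1}=0$. Then $a_1\geq\cdots\geq a_{k+1}$. By convexity, $f(x_i)-f(y_i)\geq a_i(x_i/y_i-1)\geq a_i\log(x_i/y_i)$. Summing by parts,
\[
\sum_{i=1}^k\big(f(x_i)-f(y_i)\big)\geq\sum_{j=1}^k(a_j-a_{j+1})\log\frac{x_1\cdots x_j}{y_1\cdots y_j}\geq0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-product}}
In this section, we prove the product inequality by comparing three quadratic forms.

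\begin{proof}[Proof of Theorem \ref{thm-product}]
For a harmonic function $u$ on $M$, the form $*du$ is closed and co-closed. Set
\begin{align*}
P(u)&=\|u\|_{\p M}^2,\\
Q(u)&=\|du\|_M^2=\|{*du}\|_M^2,\\
R(u)&=\|d\iota^*u\|_{\p M}^2=\|i_\nu{*du}\|_{\p M}^2.
\end{align*}
The last equality holds because $*$ exchanges tangential and normal parts. Let $\psi_1,\psi_2,\dots$ be orthonormal eigenfunctions for $\sigma_1^{(0)},\sigma_2^{(0)},\dots$, and write $\epsilon_j=\epsilon_j^{(n-2)}$. Let $F_j$ be the $j$-dimensional space spanned by the harmonic extensions of the first $j$ Laplace eigenfunctions of $\p M$. Then
\begin{enumerate}
\item[(a)] $Q(u)\geq\sigma_j^{(0)}P(u)$ if $u\perp\psi_1,\dots,\psi_{j-1}$;
\item[(b)] $R(u)\geq\sigma_{b_{n-2}+j}^{(n-2)}Q(u)$ if $*du$ is exact and $i_\nu{*du}\perp\epsilon_1,\dots,\epsilon_{j-1}$;
\item[(c)] $R(u)\leq\lambda_jP(u)$ if $u\in F_j$.
\end{enumerate}
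Here (a) and (c) are Rayleigh's principle, and (b) is Lemma \ref{lem-form}.

Put $N=b_{n-1}+r+s-1$. The requirements
\[
[*du]=0\ \text{in}\ H^{n-1}_{\mathrm{dR}}(M),\qquad u\perp\psi_1,\dots,\psi_r,\qquad i_\nu{*du}\perp\epsilon_1,\dots,\epsilon_{s-1}
\]
are $N$ linear conditions on $u$. So they hold on some $k$-dimensional subspace $E$ of $F_{N+k}$. Restrict $P,Q,R$ to $E$. The form $P$ is positive definite, and so is $Q$, because $Q\geq\sigma_{r+1}^{(0)}P$ by (a).

Let $1\leq i\leq k$. On $E$, the hypothesis of (a) with $j=r+i$ imposes only $i-1$ further conditions. The same is true of (b) with $j=s+i-1$. Moreover, $\dim(E\cap F_{N+i})\geq i$. Hence the min-max principle gives
\[
\sigma_{r+i}^{(0)}\leq\mu_i(Q/P),\qquad\sigma_{b_{n-2}+s+i-1}^{(n-2)}\leq\mu_i(R/Q),\qquad\mu_i(R/P)\leq\lambda_{N+i}.
\]
Multiplying over $i$, we obtain
\[
\prod_{i=1}^k\sigma_{r+i}^{(0)}\,\sigma_{b_{n-2}+s+i-1}^{(n-2)}\leq\frac{\det Q}{\det P}\cdot\frac{\det R}{\det Q}=\frac{\det R}{\det P}\leq\prod_{i=1}^k\lambda_{N+i}.\qedhere
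\]
\end{proof}

\section{Proof of Theorems \ref{thm-surface} and \ref{thm-manifold}}
In this section, we deduce the inverse trace estimates, starting with the general one.

\begin{proof}[Proof of Theorem \ref{thm-manifold}]
Let
\[
\alpha_i=\frac1{\sigma_{r+i}^{(0)}},\qquad\beta_i=\frac1{\sigma_{b_{n-2}+s+i-1}^{(n-2)}},\qquad y_i=\frac1{\lambda_{b_{n-1}+r+s+i-1}}.
\]
By Theorem \ref{thm-product}, no denominator of the $y_i$ vanishes, and $\prod_{i\leq j}\alpha_i\beta_i\geq\prod_{i\leq j}y_i$ for every $j$. So Lemma \ref{lem-Weyl} gives \eqref{eqn-man-2}. Applied to the square roots, it gives $\sum_if(\sqrt{\alpha_i\beta_i})\geq\sum_if(\sqrt{y_i})$. This implies \eqref{eqn-man-1}, since
\[
f(\alpha_i)+f(\beta_i)\geq2f\left(\frac{\alpha_i+\beta_i}2\right)\geq2f\big(\sqrt{\alpha_i\beta_i}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Take $n=2$, $r=s=m$ and $2k$ terms in \eqref{eqn-man-1}. Since $b_0=1$, the two sums on the left agree, and
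\begin{equation}\label{eqn-special}
\sum_{i=1}^{2k}f\left(\frac1{\sigma_{m+i}^{(0)}}\right)\geq\sum_{i=1}^{2k}f\left(\frac1{\lambda_{b_1+2m+i-1}^{1/2}}\right).
\end{equation}
Let $M$ have genus $\gamma$ and $q$ boundary circles, so that $b_1=2\gamma+q-1$. On each circle, the Laplace eigenvalue $0$ is simple and all the others are double. Thus $\lambda_{q+2t-1}=\lambda_{q+2t}$ for $t\geq1$. For $t=\gamma+m+i-1$ this reads
\[
\lambda_{b_1+2m+2i-2}=\lambda_{b_1+2m+2i-1}.
\]
So the terms on the right of \eqref{eqn-special} are equal in pairs, and \eqref{eqn-special} is \eqref{eqn-surface}.
\end{proof}

\begin{rem}\label{rem-HPS}
For a simply connected surface with boundary length $\ell$, we have $\lambda_{2i}=\lambda_{2i+1}=(2\pi i/\ell)^2$. Theorem \ref{thm-product} with $r=s=1$ and $2k$ factors gives
\[
\prod_{i=1}^k\sigma_{2i}^{(0)}\sigma_{2i+1}^{(0)}\leq\prod_{i=1}^k\left(\frac{2\pi i}\ell\right)^2
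\]
for every $k$. Lemma \ref{lem-Weyl} with $f(t)=t$ then yields
\[
\sum_{i=1}^k\frac1{\sigma_{2i}^{(0)}\sigma_{2i+1}^{(0)}}\geq\frac{\ell^2}{4\pi^2}\sum_{i=1}^k\frac1{i^2}.
\]
Both are equalities for a disk. The second answers affirmatively the question of Hersch, Payne and Schiffer stated in the introduction of \cite{SY2}.
\end{rem}

\section{Proof of Theorem \ref{thm-trace}}
In this section, we obtain the trace estimate from Lemma \ref{lem-form}, following \cite{SY}.

\begin{proof}[Proof of Theorem \ref{thm-trace}]
Choose pointwise orthonormal parallel exact $1$-forms $\theta_1,\dots,\theta_m$. Their wedge products $\theta_I$ with $|I|=p+1$ are pointwise orthonormal, exact and co-closed. On their span, let $S(\xi)=\|i_\nu\xi\|_{\p M}^2$ and $T(\xi)=\|\xi\|_M^2$. Lemma \ref{lem-form} and the min-max principle give $\sigma_{b_p+i}^{(p)}\leq\mu_i(S/T)$ for $1\leq i\leq\binom m{p+1}$. Since $|i_\nu\theta_I|^2=\sum_{a\in I}\theta_a(\nu)^2$,
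\[
\sum_i\mu_i(S/T)=\sum_I\frac{S(\theta_I)}{\Vol(M)}=\frac{\binom{m-1}p}{\Vol(M)}\int_{\p M}\sum_{a=1}^m\theta_a(\nu)^2\,dV_{\p M}.
\]
The integrand is at most $|\nu|^2=1$, and the theorem follows.
\end{proof}

\end{document}
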